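\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}

\title{An exact avalanche exponent for the stochastic sandpile in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady state of the stochastic sandpile of Chan, Marckert and Selig on a finite subset of $\Z^2$. Add a grain at a uniformly chosen site, and let $W$ be the number of times this site topples. For every $p\in(0,1)$ we prove that $\PP(W\ge k)\le C(\log k)^2/k$, uniformly in the domain. On large squares $\sum_{j\le k}\PP(W\ge j)\ge c\log k$, so the exponent $1$ is exact. In particular $W$ remains tight as the volume grows, although its mean diverges. The same results hold for activated random walk at every sleep rate.
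\end{abstract}

\section{Introduction}

This paper concerns avalanches in the stochastic sandpile model (SSM) of Chan, Marckert and Selig \cite{CMS}. Informally, each site of a finite piece of $\Z^2$ carries a pile of grains. A site with more than four grains topples, passing one grain to each neighbour independently with probability $p$. Grains that leave the domain are lost. We repeatedly drop a grain on a random site and topple until every site is stable. The topplings caused by one grain form an avalanche. The case $p=1$ is the Abelian sandpile model (ASM) of \cite{BTW,Dhar}.

Such systems are expected to show self-organised criticality: in the steady state, avalanches should obey power laws although no parameter has been tuned. The paper \cite{CMS} ends by asking whether the SSM does so. The same question is central for Manna's sandpile \cite{Manna} and for activated random walk (ARW) \cite{Rolla,LS}. The closest results are the following.
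\begin{itemize}
\item The ASM can be studied through spanning trees. Its avalanches are finite in dimension $d\ge3$ \cite{JR}, and there are bounds on its exponents \cite{BHJ} and exact values for $d\ge5$ \cite{Hut} and $d=3$ \cite{LLS}. In the plane, finiteness was proved only recently by Bou-Rabee \cite{BR}, with a logarithmic bound on the tail of the radius.
\item The steady state of the SSM does not depend on the driving \cite{Nunzi}. It has been computed on a line segment for $p=1/2$ \cite{BK}.
\item For ARW on an interval there are lower bounds on the tail of the avalanche extent \cite{HJJM,JJM}.
\end{itemize}
For these stochastic models on $\Z^2$, we know of no earlier exponent, and of no upper bound on an avalanche tail that is uniform in the volume.

We find the tail exponent of the number $W$ of topplings at the site where the grain is added. It equals $1$, for every $p\in(0,1)$ in the SSM and for every sleep rate in ARW. This is the value that physicists predict for the ASM \cite{PKI}.

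The prediction comes from Dhar's formula, by which $\E W$ has order $\log L$ on a square of side $L$. That formula cannot prove it. In the limit $p\to0$ the added grain performs a simple random walk across a full configuration. Dhar's formula still holds, but $W$ is now typically of order $\log L$, and all its mass escapes to infinity. The main task is to exclude such an explosion for every $p>0$.

We describe the steady state as a product measure on instruction stacks, conditioned on an event whose probability is a determinant. Large avalanches force a bias on the instructions that lie deep in the stacks. We bound this bias by tilting those instructions and comparing the result with a slightly dissipative model, for which the determinant is again explicit.

Several ingredients are borrowed. The determinant is a stationary variant of the multivariate ballot theorem of Chaumont and Liu \cite{CL}, and of Dhar's count of recurrent states. Comparing two perturbations by local modification is the method of Aizenman and Grimmett \cite{AG}, which Taggi \cite{Taggi} brought to ARW. Our estimate on full squares is a steady-state counterpart of the theorem that the critical density of ARW is below one \cite{AFG}. Our lower bound adds many grains at one site, as in \cite{HJJM,JJM}.

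Section \ref{sec:model} sets up the models and their steady states. Section \ref{sec:results} states the results, and Section \ref{sec:proofs} proves them. Section \ref{sec:conclusion} says what remains open.

\section{The model}\label{sec:model}

Throughout, $V\subset\Z^2$ is finite and non-empty, and its complement is the sink. Positive constants $c,C$ depend only on the parameter of the model. We write $\1_x$ for the indicator of a site $x$, and $\1$ for the constant function.

Let $P_V$ be the kernel of simple random walk killed outside $V$, and let $G_V=(I-P_V)^{-1}$. We use three standard facts \cite{LaL}. The continuous-time walk has return probability at most $C/t$ at time $t$. The mean exit time from a disc $B$ of radius $r$ is $O(r^2)$. If $x$ is the centre of $B$, then
\begin{equation}\label{green}
G_B(z,x)=\tfrac2\pi\log\frac{r}{\max(|z-x|,1)}+O(1)\qquad(z\in B).
\end{equation}

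\subsection{The SSM and ARW}

For the SSM, fix $p\in(0,1)$ and put $q=1-p$. We ignore topplings that send nothing; counting them would change only our constants. A toppling is thus a non-empty set $S$ of neighbours, with probability proportional to $p^{|S|}q^{4-|S|}$. No toppling empties a site, so we define the \emph{height} to be the number of grains minus one. Stable heights are at most $b=3$.

In ARW, active particles perform simple random walks at rate $1$. An active particle that is alone at its site falls asleep at rate $\lambda\in(0,\infty)$, and it wakes when another particle arrives. A configuration is stable when all particles sleep. We call the particles grains and the jumps topplings. The height is the number of grains, and $b=1$.

In both models a site is \emph{full} if its height is $b$. We write $\alpha$ for the mean number of grains that a toppling sends to a given neighbour. Adding an (active) grain at a uniform site and stabilising defines a Markov chain. It has a unique stationary law \cite{CMS,LL}, called the \emph{steady state}.

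\subsection{Stacks}

Each site $x$ carries an independent \emph{stack}. This is a two-sided stationary sequence of \emph{moves}, which are non-empty sets of neighbours of $x$, and of \emph{marks} $s_{x,j}\in\{0,1\}$. The mark $s_{x,j}$ sits at position $j$, between moves $j$ and $j+1$. It is \emph{open} if it equals $1$, and \emph{closed} otherwise. Certain positions, determined by the moves, are \emph{free}. Given the moves, the marks at free positions are independent and open with probability $\beta$. All other marks are open.
\begin{itemize}
\item For the SSM, cut each toppling into its horizontal part followed by its vertical part, and discard the empty parts. The remaining parts are the moves, and a mark is open when a toppling ends there. Equivalently, list independent horizontal and vertical half-topplings alternately, and discard the empty ones. The types of the moves form a symmetric Markov chain, which changes type with probability $1/(1+q^2)$. Given the types, the moves are independent and symmetric under reflection. A position is free if it follows a horizontal move and precedes a vertical one, and $\beta$ equals $\beta_0=q^4$. The mean size of a move is $a=2/(1+q)>1$.
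\item For ARW, the moves are independent uniform jumps, so $a=1$. Every position is free. An open mark records a sleep instruction between two jumps, and $\beta$ equals $\beta_0=\lambda/(1+\lambda)$.
\end{itemize}
As tools, we allow two variations. We may take any $\beta\in[\beta_0,1]$, keeping the law of the moves. We may also let each move, independently with probability $\varepsilon$, carry a \emph{leak}, which sends $b$ further grains from its site straight to the sink. Unless stated otherwise, $\beta=\beta_0$ and $\varepsilon=0$. We write $\omega$ for the family of stacks, and $\PP$ for its law.

For $u\in\Z^V$, let $\Phi(u)(x)$ be the net number of grains leaving $x$ when every site $y$ executes its moves $1,\dots,u(y)$. If $u(y)<0$, the moves $u(y)+1,\dots,0$ are undone instead. We call $u$ \emph{stable for} $\xi\in\Z^V$ if
\[
\xi(x)-\Phi(u)(x)\le b\,s_{x,u(x)}\qquad\text{for all }x\in V.
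\]
Since $\Phi(u)(x)$ is non-increasing in $u(y)$ for $y\ne x$, the minimum of two stable vectors is stable.

Start all sites at position $0$, and let a site at position $j$ execute its next move whenever its height exceeds $bs_{x,j}$. This is the dynamics of ARW. It is also that of the SSM if all $s_{x,0}=1$, since a site half-way through a toppling has positive height. The process can never overtake a stable $u\ge0$. In whatever order it is run, it therefore stops at the least stable $u\ge0$. This is the usual least action principle \cite{Rolla}.

\subsection{The steady state}

Let $\mu$ be the product of counting measure on $\Z^V$ and $\PP$. Define
\[
R=R_V=\{(h,\omega):\ 0\text{ is stable for }h,\text{ and no other }u\le0\text{ is}\}.
\]
The event $R$ depends only on $h$ and on the moves and marks of index at most $0$. The following are immediate from the definition.
\begin{itemize}
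\item[(R1)] Closing marks at negative positions, or adding leaks, preserves $R$. So does raising $h$, as long as $0$ remains stable.
\item[(R2)] If $B\subset V$, the restriction to $B$ of an element of $R_V$ belongs to $R_B$.
\end{itemize}
Let $\theta^u$ shift each stack $x$ by $u(x)$. For each $u$, the \emph{shift} $(\xi,\omega)\mapsto(\xi-\Phi(u),\theta^u\omega)$ preserves $\mu$. So does any injective map that is piecewise a shift.

Put $D_{V,\varepsilon}=a(I-P_V)+b\varepsilon I$ and $D_V=D_{V,0}$.

\begin{lem}\label{ballot}
For any $\beta$ and $\varepsilon$, almost surely every $\xi\in\Z^V$ has a least stable vector $U(\xi)$. Moreover
\[
\mu(R)=\det D_{V,\varepsilon}.
\]
\end{lem}

\begin{proof}
Write $D=D_{V,\varepsilon}$ and use sup norms. Constants in this proof may depend on $V$. By the ergodic theorem, for each $\delta>0$ there is a finite random $C_\delta$ with
\[
|\Phi(u)-Du|\le\delta|u|+C_\delta\qquad\text{for all }u.
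\]
The matrix $D^{-1}$ has non-negative entries. Put $w=D^{-1}\1$ and take $\delta<1/(2|w|)$. Then $\bar u=\lceil tw\rceil$ is stable for $\xi$ when $t$ is a large multiple of $|\xi|+C_\delta+1$. A stable $u\le\bar u$ satisfies $u\ge-(|\xi|+b+C_\delta+\delta|u|)w$, so $|u|=O(|\xi|+C_\delta+1)$. There are finitely many such $u$, and their minimum is $U(\xi)$.

The vector $U(\xi)-\1_x$ is not stable, and it can only fail to be so at $x$. Hence the heights $\xi-\Phi(U(\xi))$ lie in $[-b-2,b]$. It follows that $U(\xi)=D^{-1}\xi+o(|\xi|)$, and that $N(\omega)=\#\{h:(h,\omega)\in R\}$ is bounded.

We have $U(\xi)=u$ if and only if $(\xi-\Phi(u),\theta^u\omega)\in R$. Therefore
\[
\sum_{|u|\le n}N(\theta^u\omega)=\#\{\xi:|U(\xi)|\le n\}=(1+o(1))(2n)^{|V|}\det D.
\]
Divide by $(2n)^{|V|}$ and take expectations. Bounded convergence gives $\mu(R)=\E N=\det D$.
\end{proof}

We shall need the bound
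\begin{equation}\label{det}
\log\frac{\det D_{V,\varepsilon}}{\det D_V}\le C|V|\,\varepsilon\log(2/\varepsilon)\qquad(0<\varepsilon\le1).
\end{equation}
To prove it, let $\ell_1\le\ell_2\le\cdots$ be the eigenvalues of $I-P_V$. We have $\sum_je^{-t\ell_j}\le C|V|/t$, and $t=1/\ell_i$ gives $\ell_i\ge ci/|V|$. So the left side of \eqref{det} is at most $|V|\int_0^1\log(1+C\varepsilon/t)\,dt$, which suffices.

Now take $\beta=\beta_0$ and $\varepsilon=0$, and let $\pi=\mu(\,\cdot\mid R)$. We call elements of $R$ \emph{states}. Let $\Gamma(\xi,\omega)$ be the state obtained by shifting $(\xi,\omega)$ by $U(\xi)$, and put
\[
A_x(h,\omega)=\Gamma(h+\1_x,\omega).
\]

\begin{lem}\label{steady}
Each $A_x$ preserves $\pi$. Under $\pi$, the configuration $h$ has the steady-state law, and $U(h+\1_x)$ counts the moves in the avalanche caused by adding a grain at $x$.
\end{lem}

\begin{proof}
The map $A_x$ is a bijection of $R$, with inverse $(h,\omega)\mapsto\Gamma(h-\1_x,\omega)$. It is a translation of $h$ followed by a piecewise shift, so it preserves $\pi$.

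Consider the SSM. If $u$ is stable and $s_{x,u(x)}=0$, then $u-\1_x$ is stable too, because the preceding mark is open and a move has at most two grains. So all $s_{x,0}=1$ on $R$, and $R$ is an event about $h$ and whole past topplings. Undoing the last toppling at $x$ must make $x$ unstable, so $h\ge0$. Given the past, the future topplings are independent with their original law.

For ARW, $h(x)\ge0$ because $-\1_x$ is not stable. If $h(x)=1$ then $s_{x,0}=1$. If $h(x)=0$ then $R$ does not depend on $s_{x,0}$. So in both models the instructions still to be used have the correct law.

Finally $U(h+\1_x)\ge U(h)=0$, so $U(h+\1_x)$ is the least stable non-negative vector. Thus $A_x$ performs one step of the chain, and the law of $h$ is stationary.
\end{proof}

Write $n_x(y)$ for the number of topplings at $y$ in the avalanche from $x$. Suppose that a legal procedure topples only sites of $B\subset V$, takes $\xi$ to $g$, and topples $x$ exactly $n(x)$ times. Wald's identity gives
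\begin{equation}\label{wald}
4\alpha\,\E n(x)=\sum_{y\in B}G_B(x,y)\,\E[\xi(y)-g(y)].
\end{equation}
With Lemma \ref{steady}, this yields Dhar's formula $\E_\pi n_x(x)=G_V(x,x)/(4\alpha)$.

\section{Main results}\label{sec:results}

All statements below hold for the SSM with any $p\in(0,1)$ and for ARW with any $\lambda\in(0,\infty)$.

\subsection{The tail exponent}

Let $\PP_V$ describe one step of the chain in its steady state, and let $W$ be the number of topplings at the site receiving the grain. Thus
\[
\PP_V(W\ge k)=\frac1{|V|}\sum_{x\in V}\pi\big(n_x(x)\ge k\big).
\]

\begin{thm}\label{upper}
For every finite $V\subset\Z^2$ and every $k\ge2$,
\[
\PP_V(W\ge k)\le\frac{C(\log k)^2}{k}.
\]
\end{thm}

This is the main theorem. The next one, which is much easier, shows that the power of $k$ is optimal.

\begin{thm}\label{lower}
If $V$ is a square of side $L$ and $2\le k\le L^2$, then
\[
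\sum_{j=1}^k\PP_V(W\ge j)\ge c\log k.
\]
\end{thm}

\begin{cor}
Let $V$ be a square of side $L$.
\begin{enumerate}
\item The laws of $W$ are tight as $L\to\infty$. Every subsequential limit satisfies
\[
\limsup_{k\to\infty}\frac{\log\PP(W\ge k)}{\log k}=-1.
\]
\item For $s>0$, the moment $\E_VW^s$ is bounded in $L$ if and only if $s<1$.
\item Let $k\ge2$ and $K=\exp(C(\log k)^3)$. If $L\ge K$, there is $j\in[k,K]$ with $\PP_V(W\ge j)\ge c/j$.
\end{enumerate}
\end{cor}

\begin{proof}
The first two statements follow directly from the theorems. For the third, Theorem \ref{upper} bounds $\sum_{j<k}\PP_V(W\ge j)$ by a constant times $(\log k)^3$. If the constant in $K$ is large, Theorem \ref{lower} then gives $\sum_{k\le j\le K}\PP_V(W\ge j)\ge c\sum_{k\le j\le K}1/j$.
\end{proof}

\subsection{Kicks and full squares}

Theorem \ref{upper} rests on two estimates. The first concerns avalanches that start without an added grain. Take a state in which position $0$ at $x$ is free and open. To \emph{kick} $x$ is to close this mark and stabilise. Let $F_x$ be the number of moves that $x$ then makes. In all other states put $F_x=0$. In the SSM, a kick is possible when the last toppling at $x$ was horizontal and the next is vertical, and it forces that next toppling.

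\begin{pro}\label{kicks}
For every $k\ge1$, we have $\sum_{x\in V}\pi(F_x\ge k)\le C|V|\log(2k)/k$.
\end{pro}

To turn an added grain into a kick, we need a site nearby that is not full.

\begin{pro}\label{holes}
There is a constant $C_0$ with the following property. For $k\ge2$, put $\rho=\lceil C_0\sqrt{\log k}\,\rceil$ and $Q_x=x+\{0,\dots,\rho-1\}^2$. Then
\[
\sum_{x:\,Q_x\subset V}\pi(\text{every site of $Q_x$ is full})\le C|V|/k.
\]
\end{pro}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{kicks}}

Let $k$ be an integer and $0<t\le1/2$. Call the positions $-j$ with $k\le j<2k$ the \emph{window}. At every site, close each open free mark in the window independently with probability $t$. Let $\mu^t$ be the resulting measure. We bound $\mu^t(R)$ from both sides.

\begin{lem}\label{jensen}
We have
\[
\log\frac{\mu^t(R)}{\mu(R)}\ge t\sum_{x\in V}\pi(k\le F_x<2k)-Ct^2k|V|.
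\]
\end{lem}

\begin{proof}
Let $\sigma_{x,j}$ equal $-1$ if position $-j$ at $x$ is free and open, $\beta/(1-\beta)$ if it is free and closed, and $0$ otherwise. The density of $\mu^t$ with respect to $\mu$ is $\prod(1+t\sigma_{x,j})$, taken over all sites and the window. By Jensen's inequality and $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, it suffices to show that
\[
\E_\pi\sigma_{x,j}\ge\pi(F_x=j).
\]

Call a closed mark of a state \emph{pivotal} if opening it leads out of $R$. By (R1), closing the free mark $s_{x,-j}$ is a bijection from the states where it is open to those where it is closed and not pivotal. This map multiplies $\mu$ by $(1-\beta)/\beta$. These two classes of states therefore cancel in the expectation, and
\[
\E_\pi\sigma_{x,j}=\frac{\beta}{1-\beta}\,\pi(s_{x,-j}\text{ is pivotal}).
\]

Now take a state with $F_x=j$, close $s_{x,0}$, and apply $\Gamma$. In the resulting state $s_{x,-j}$ is pivotal. Reopening that mark and applying $\Gamma$ recovers the original state, so the map is injective. It multiplies $\mu$ by $(1-\beta)/\beta$, which proves the claim.
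\end{proof}

\begin{lem}\label{compare}
With $\varepsilon=2t/k$, we have $\mu^t(R)\le\det D_{V,\varepsilon}$.
\end{lem}

\begin{proof}
We replace the closing of marks by leaks, one site at a time, and show that the measure of $R$ never decreases. Lemma \ref{ballot} then finishes the proof.

Fix $h$, the stacks at all sites other than $x$, and the unmodified stack at $x$. Compare two random operations on the stack at $x$:
\begin{itemize}
\item[(A)] close each open free mark in the window with probability $t$;
\item[(B)] give each move a leak with probability $\varepsilon$.
\end{itemize}
Both preserve $R$. So we need only consider a configuration outside $R$ that (A) can bring into $R$. Then $0$ is stable, and closing all the free marks in the window leads into $R$.

Choose a stable $u\le0$ with $u\ne0$. To reach $R$, operation (A) must close the particular mark $s_{x,u(x)}$. So it succeeds with probability at most $t$.

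Under (B), one of the moves $-k+1,\dots,0$ receives a leak with probability $1-(1-\varepsilon)^k\ge1-e^{-2t}\ge t$. We claim that we are then in $R$. Suppose that some non-zero $v\le0$ is stable with the leaks. It is then stable without them. If $v(x)>-k$, it remains so after we close the window. If $v(x)\le-k$, undoing the leak contributed $b$ grains to $x$. Without leaks the height at $x$ is therefore at most $0$, and again $v$ remains stable after we close the window. Both cases contradict our assumption. So (B) succeeds with probability at least $t$.
\end{proof}

Take $t=1/(2k^2)$, so that $\varepsilon=k^{-3}$. Lemmas \ref{jensen} and \ref{compare}, together with \eqref{det}, give
\[
\sum_{x\in V}\pi(k\le F_x<2k)\le C|V|\Big(tk+\frac{\log(2/\varepsilon)}{k}\Big)\le C|V|\frac{\log(2k)}k.
\]
Summing this over $k,2k,4k,\dots$ proves the proposition. \qed

\subsection{Proof of Proposition \ref{holes}}

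We first treat a domain that is entirely full.

\begin{lem}\label{full}
For every finite $B\subset\Z^2$, we have $\PP\big((b\1,\omega)\in R_B\big)\le2e^{-c|B|}\det D_B$.
\end{lem}

\begin{proof}
Work in the domain $B$, put $n=|B|$, and fix a small $\varepsilon>0$. Let $E$ be the event $U(b\1)=0$. Let $\psi(\beta)$ be its probability with parameters $\beta$ and $\varepsilon$. By (R1) it suffices to bound $\psi(\beta_0)$. We do so by lowering $\beta$ from $1$ to $\beta_0$.

On $E$ all the marks $s_{x,0}$ are open. Let $N$ be the number of sites that can be kicked and whose kick sends a grain to the sink. We claim that
\begin{equation}\label{thin}
\psi((1-t)\beta)\le\E\big[(1-t)^N;E\big],
\end{equation}
where the expectation is at parameter $\beta$. Obtain $\omega'$ from $\omega$ by closing every open free mark independently with probability $t$, and let $U'$ refer to $\omega'$. The sum $\sum_x\Phi(u)(x)$ counts grains sent to the sink, so it is non-decreasing in $u$.

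Suppose that $U'(b\1)=0$. Then $u=U(b\1)\le0$. The heights $b\1-\Phi(u)$ are at most $b$ and have sum at least $bn$, so $\Phi(u)=0$. Shifting both stacks by $u$ is an injective, measure-preserving map into the event
\[
\{U(b\1)=0,\ \Phi(U'(b\1))=0\}.
\]
On this event none of the $N$ sites has had its mark at position $0$ closed. Otherwise $U'(b\1)$ would dominate the moves of that kick, and a grain would be lost. This proves \eqref{thin}.

Next we bound $N$ from below. Condition on the moves and marks of index at most $0$, and assume $E$. Call $x$ \emph{eligible} if its last move is horizontal. In ARW, call every site eligible. At an eligible site, position $0$ is free with probability at least $\beta_0/2$. We show that the kick then loses a grain with probability at least $c\sqrt\varepsilon$.

First run the kick without leaks, and follow the total displacement of the grains that have moved. Given all types and marks, this is a martingale. With probability at least $c$ the first move is a single grain. Some signed coordinate $M$ of the displacement then starts at $1$ and has increments in $\{-1,0,1\}$. If the run ends without loss, the configuration is again $b\1$, so $M=0$. After the run ends, continue $M$ as a simple random walk.

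Let $r=\lceil2/\sqrt\varepsilon\,\rceil$. The martingale reaches $r$ before $0$ with probability $1/r$. By Kolmogorov's inequality it then stays positive for $\lfloor r^2/4\rfloor$ further steps with probability at least $3/4$. In that case the run either loses a grain or makes at least $1/\varepsilon$ moves. The leaks are independent of this run, so one of those moves carries a leak with probability at least $1-e^{-1}$. The two runs agree until the first leak, which proves the bound $c\sqrt\varepsilon$.

Let $\psi_0$ be the probability that fewer than $\delta n$ sites are eligible. For ARW take $\delta=1$, so that $\psi_0=0$. For the SSM the number of eligible sites is binomial with parameters $n$ and $1/2$. As $a>1$, we can choose $\delta>0$ so that $\psi_0\le2^{-n}a^{n/2}$. The matrix-tree theorem gives $\det D_B\ge(a/2)^n$, since each site may point north or east. In both models, therefore, $\psi_0\le e^{-cn}\det D_B$.

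Put $\phi=\psi-\psi_0$. We have shown that $\E[N;E]\ge c\sqrt\varepsilon\,n\,\phi(\beta)$. By \eqref{thin},
\[
\phi((1-t)\beta)\le(1-ct\sqrt\varepsilon\,n)\,\phi(\beta)+t^2n^2.
\]
Iterate from $\beta=1$ down to $\beta_0$ and let $t\to0$. Lemma \ref{ballot} gives $\psi(1)\le\det D_{B,\varepsilon}$, so by \eqref{det},
\[
\phi(\beta_0)\le\beta_0^{\,c\sqrt\varepsilon n}\det D_{B,\varepsilon}
\le\exp\big(-c\sqrt\varepsilon\,n+C\varepsilon\log(2/\varepsilon)\,n\big)\det D_B.
\]
A sufficiently small fixed $\varepsilon$ completes the proof.
\end{proof}

Now put $\varepsilon=k^{-2}$. Take $j$ disjoint squares of side $\rho$ in $V$, with union $B$, and let $Q$ be one of them. By (R2), independence, and Lemmas \ref{ballot} and \ref{full},
\[
\mu(R_V,\ B\text{ is full})\le\big(2e^{-c\rho^2}\det D_Q\big)^j\det D_{V\setminus B,\varepsilon}.
\]
The last factor equals $\det D_{V,\varepsilon}/\det S$, where $S$ is the Schur complement of $D_{V,\varepsilon}$ onto $B$. The quadratic form of $S$ is the least $D_{V,\varepsilon}$-energy of an extension to $V$. Keeping only the edges inside the squares, we get
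\[
\det S\ge\det\big(\tfrac a4\Lambda+b\varepsilon I\big)^j,
\]
where $\Lambda$ is the graph Laplacian of $Q$ with free boundary.

The eigenvalues of $\Lambda$ are $4-2\cos(\pi i/\rho)-2\cos(\pi i'/\rho)$ for $0\le i,i'<\rho$. Those with $i,i'\ge1$ are the Dirichlet eigenvalues of a square of side $\rho-1$. The other non-zero ones have product $\rho^2$. Passing from side $\rho-1$ to side $\rho$ multiplies the Dirichlet determinant by at most $4^{2\rho-1}$, by Fischer's inequality. Hence
\[
\det D_Q\le16^\rho\varepsilon^{-1}\det\big(\tfrac a4\Lambda+b\varepsilon I\big).
\]
For large $C_0$ we have $2e^{-c\rho^2}16^\rho k^2\le1/k$, and so
\[
\pi(B\text{ is full})\le k^{-j}\,\frac{\det D_{V,\varepsilon}}{\det D_V}.
\]

Tile $\Z^2$ periodically by squares of side $\rho$, and let $Y$ count the full tiles inside $V$. Summing the last bound over all sets of tiles gives
\[
\E_\pi2^Y\le(1+1/k)^{|V|/\rho^2}\,\frac{\det D_{V,\varepsilon}}{\det D_V}.
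\]
By Jensen's inequality and \eqref{det}, $\E_\pi Y\le C|V|(\rho^{-2}k^{-1}+k^{-2}\log k)$. Summing over the $\rho^2$ translates of the tiling proves the proposition. \qed

\subsection{Proof of Theorem \ref{upper} for the SSM}

We may assume that $k$ is large. Take $\rho$ and $Q_x$ from Proposition \ref{holes}. Call $x$ \emph{deep} if $V$ contains the disc of radius $\rho^2+1$ about $x$. If $x$ is not deep, then $G_V(x,x)\le C\rho^2$, since effective resistance is at most graph distance. Dhar's formula then gives
\begin{equation}\label{shallow}
\pi(n_x(x)\ge k)\le C\rho^2/k.
\end{equation}

For deep $x$, we move the added grain through $Q_x$ until its avalanche stops being large. For neighbours $y,y'$, define
\[
I(y,y')=\big\{\min(n_y(y),n_y(y'))\ge k/4,\ \ \max(n_{y'}(y),n_{y'}(y'))\le k/8\big\}.
\]
Fix a path $x=y_0,y_1,\dots,y_m$ that visits each site of $Q_x$ once, with the same shape for every $x$. Here $m=\rho^2-1$.

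\begin{lem}\label{run}
If $x$ is deep, then
\[
\pi(n_x(x)\ge k)\le\pi(Q_x\text{ is full})+2\sum_{i=1}^m\pi\big(I(y_{i-1},y_i)\big)+\frac1k.
\]
\end{lem}

\begin{proof}
Call the stacks \emph{regular} if, at every site within distance $\rho^2+1$ of $x$ and for every $j\le k$, the next $j$ topplings send $\alpha j\pm k^{2/3}$ grains in each direction. By Hoeffding's inequality this fails with probability $o(1/k)$. Assume that the stacks are regular, that $n_x(x)\ge k$, and that $Q_x$ is not full.

We first show that $n_x\ge k/4$ on $Q_x$. Put $f=\min(n_x,k)$. Every site sends at least as many grains as it receives, minus $b$. By regularity, $f\ge P_Vf-Ck^{2/3}$ on the disc of radius $\rho^2$ about $x$. By \eqref{green}, a random walk from $z\in Q_x$ hits $x$ before leaving this disc with probability at least $1/3$. Optional stopping gives $f(z)\ge k/3-C\rho^4k^{2/3}\ge k/4$.

Let $K=\lfloor\alpha k/40\rfloor$. A \emph{push} at $y_i$ is a toppling that sends a single grain to $y_{i-1}$. Put $\omega_0=\omega$. Obtain $\omega_i$ from $\omega_{i-1}$ by inserting a push at $y_i$ after its $J_i$th future toppling. The $J_i$ are independent and uniform on $\{1,\dots,K\}$.

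Suppose that in $\omega_{i-1}$ the avalanche from $y_i$ topples $y_i$ more than $K$ times. Then in $\omega_i$ the avalanche from $y_i$ executes the push. Deleting the push from its moves leaves a vector that is stable for $h+\1_{y_{i-1}}$ in $\omega_{i-1}$. So the avalanche from $y_i$ in $\omega_i$ topples every site at least as often as the avalanche from $y_{i-1}$ in $\omega_{i-1}$.

Let $i\ge1$ be the first index for which this supposition fails. It exists, because $x$ is full and a grain added at a site that is not full causes no toppling. By induction, in $\omega_{i-1}$ the avalanche from $y_{i-1}$ topples every site of $Q_x$ at least $k/4$ times.

In $\omega_{i-1}$, the avalanche from $y_i$ topples $y_i$ at most $K$ times, so it delivers at most $4K+b$ grains to $y_i$. By regularity it topples $y_{i-1}$ at most $k/8$ times; the one push inserted there does not affect this estimate. Hence $(h,\omega_{i-1})\in I(y_{i-1},y_i)$.

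It remains to compare the law of $(h,\omega_i)$ with $\pi$. Let $p_*$ be the probability of a given push. The density is $f_1\cdots f_i$, where $Kp_*f_j$ is the number of pushes among the future topplings $2,\dots,K+1$ at $y_j$. This density is at most $p_*^{-m}$. It is at most $2$ unless some $f_j$ exceeds $1+1/(2m)$. By Hoeffding's inequality, for any event $A$,
\[
\PP\big((h,\omega_i)\in A\big)\le2\pi(A)+p_*^{-m}\,m\,e^{-cK/m^2}.
\]
Since $m\le C\log k$, these errors sum to $o(1/k)$.
\end{proof}

As noted in Lemma \ref{steady}, $\pi$ can be described by whole topplings. So it is unchanged if we cut each toppling with the vertical part first. Let $F_y^*$ be the analogue of $F_y$ for that convention. By symmetry, Proposition \ref{kicks} also holds for $F^*$.

\begin{lem}\label{interface}
If $V$ contains the $3\times3$ square centred at $y$, then
\[
\pi(I(y,y'))\le C\,\pi(F_y\ge k/10)+C\,\pi(F^*_y\ge k/10).
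\]
\end{lem}

\begin{proof}
We map $I(y,y')$ into the union of the two events on the right by a bounded number of operations. Each operation applies $A_y$, opens a future mark, inserts a given toppling at the top of a future stack, or makes a given site full. Each preserves $R$, changes $\pi$ by a bounded factor, and is boundedly many-to-one. The lemma follows. Call a toppling \emph{pure} if it is horizontal or vertical.

\emph{Step 1.} If $y$ topples in the avalanche from $y'$, and its last such toppling is not pure, open the mark in the middle of that toppling. Opening a mark either leaves an avalanche unchanged or makes it end at that mark. So the new avalanche from $y'$ locates the mark up to two choices, and this operation is boundedly many-to-one. The last toppling of $y$ in the avalanche from $y'$, if there is one, is now pure.

Suppose that opening the mark changes the avalanche from $y$. Then that avalanche ends at the mark. Apply $A_y$. In the resulting state, kicking $y$ closes the mark again and completes the original avalanche from $y$. So $F_y\ge k/4-k/8$, and we are done. From now on we may assume that $n_y(y)\ge k/4$ still holds. We also have $n_{y'}(y)\le k/8+1$.

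\emph{Step 2.} The site $y$ is full. Insert the toppling $\{y'\}$ at the top of its future stack, and apply $A_y$. The avalanche consists of this toppling followed by the avalanche from $y'$. In the resulting state $(h',\omega')$, the last toppling at $y$ is therefore pure.

If $u\ge0$ is stable for $h'-\1_{y'}+\1_y$ in $\omega'$, then $U(h+\1_{y'})+u$ is stable for $h+\1_y$ in the stacks of Step 1. Consequently
\begin{equation}\label{dipole}
\text{stabilising $h'-\1_{y'}+\1_y$ in $\omega'$ topples $y$ at least $k/8-1$ times.}
\end{equation}

\emph{Step 3.} Suppose that the last toppling at $y$ is horizontal. (If it is vertical, exchange the two directions and use $F^*_y$.) Make the $3\times3$ square around $y$ full, obtaining $h''\ge h'$. Choose a vertical neighbour $z_0\ne y'$ of $y$, and a simple path $z_0,\dots,z_r=y'$ along the eight sites surrounding $y$. Put $z_{-1}=y$. Insert at the top of the future stacks:
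\begin{itemize}
\item at $y$, the toppling $\{z_0\}$;
\item at $z_i$ for $0\le i<r$, the toppling $\{z_{i+1}\}$ followed by $\{z_{i-1}\}$;
\item at $y'$, the toppling $\{y,z_{r-1}\}$.
\end{itemize}
Now $y$ can be kicked. Its grain travels along the path to $y'$. That site sends one grain directly to $y$, and another back along the path to $y$. These topplings are legal and use up exactly the inserted ones. They lead to $h''-\1_{y'}+\1_y$. By \eqref{dipole} and monotonicity, $F_y\ge k/10$.
\end{proof}

Sum Lemma \ref{run} over all deep $x$. Each site occurs as $y_{i-1}$ for at most $\rho^2$ pairs $(x,i)$. Using \eqref{shallow}, Lemma \ref{interface}, and Propositions \ref{kicks} and \ref{holes}, we obtain
\[
\sum_{x\in V}\pi(n_x(x)\ge k)\le C|V|\Big(\frac{\rho^2}{k}+\rho^2\,\frac{\log k}{k}\Big)\le C|V|\frac{(\log k)^2}{k}.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{upper} for ARW}

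Only Lemmas \ref{run} and \ref{interface} need changes. Regard the $j$th future toppling at $z$ as the pair formed by the mark $s_{z,j-1}$ and move $j$. The pairs with $j\ge2$ are i.i.d.\ and independent of everything else. A push is now a pair consisting of a closed mark and a jump in the prescribed direction.

The proof of Lemma \ref{run} goes through with one exception. A grain added at an empty site may jump, so the index $i$ need not exist. If it does not, let $y_j$ be an empty site of $Q_x$. Then $(h,\omega_j)$ lies in $I'(y_j)$, where
\[
I'(y)=\{h(y)=0,\ n_y(y)\ge k/4\}.
\]
So the lemma holds with the extra term $2\sum_{j=0}^m\pi(I'(y_j))$.

On $I'(y)$ the mark $s_{y,0}$ is closed. Opening it and setting $h(y)=1$ is an injective map into $R$ that changes $\pi$ by a constant factor. Kicking $y$ in the new state reproduces the avalanche. Hence $\pi(I'(y))\le C\pi(F_y\ge k/4)$.

On $I(y,y')$, apply $A_{y'}$ to obtain $(h',\omega')$. As in \eqref{dipole}, stabilising $h'-\1_{y'}+\1_y$ topples $y'$ at least $k/8$ times. Make $y'$ full, and insert at the top of its future stack a pair consisting of an open mark and a jump to $y$. The result lies in $R$, because $R$ ignores the mark at position $0$ of an empty site. The map is at most two-to-one and changes $\pi$ by a constant factor. Kicking $y'$ leads to a configuration at least as large as $h'-\1_{y'}+\1_y$, with the former future stacks. Hence $\pi(I(y,y'))\le C\pi(F_{y'}\ge k/8)$.

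Summing over $x$ as before completes the proof. \qed

\subsection{Proof of Theorem \ref{lower}}

The sum in the theorem equals $\E_V\min(W,k)$. Among $b+1$ successive additions at a site, at least one makes it topple. By Lemma \ref{steady}, $\PP_V(W\ge1)\ge1/(b+1)$. So we may assume that $k$, and hence $L$, is large.

Put $N=\lfloor\sqrt k\rfloor$. For at least half of the sites $x$, the disc $B$ of radius $\sqrt N$ about $x$ lies in $V$. Fix such a site, and add $N$ grains there one after another. Let $T$ be the total number of topplings at $x$. Every addition is made in the steady state, so
\[
N\,\E_\pi\min(n_x(x),k)\ge\E\min(T,k).
\]

Now add the $N$ grains all at once. Topple only sites of $B$, and topple $x$ at most $k$ times, for as long as this is legal. Let $n$ be the number of topplings at $x$ in this procedure. By the least action principle, $n\le\min(T,k)$.

The final heights in $B$ are at most $b$, except possibly at $x$ when $n=k$. In that case the height at $x$ is at most $N+b|B|\le CN$. Since $\sum_yG_B(x,y)\le CN$, identity \eqref{wald} gives
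\[
4\alpha\,\E n\ge N\,G_B(x,x)\big(1-C\,\PP(n=k)\big)-CN.
\]
If $\PP(n=k)\le1/(2C)$, then \eqref{green} yields $\E n\ge cN\log N$. Otherwise $\E n\ge k/(2C)$, which gives the same bound. Thus $\E_\pi\min(n_x(x),k)\ge c\log k$. Averaging over $x$ proves the theorem. \qed

\section{Conclusion}\label{sec:conclusion}

We have shown that, in the planar steady state of the SSM and of ARW, the number of topplings at the source of an avalanche is tight and has tail exponent exactly $1$. For this observable, that answers the question on power laws raised in \cite{CMS}.

Two directions remain. The first is to prove that $\PP_V(W\ge k)$ has order $1/k$ at every scale below the cutoff. Our upper bound carries two logarithms. Our lower bound is integrated, and we have not proved a pointwise polynomial lower bound for all $k$. One of the logarithms is the length of the path in Lemma \ref{run}. It might be removed by showing that the source of a large avalanche typically lies near a site that is not full.

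The second is to control the spatial extent of avalanches. Our results do not exclude an infinite avalanche in which each site topples finitely often, and they do not show that the steady state has a unique infinite-volume limit. Manna's original model is also not covered, since its stacks have no free positions.

\begin{thebibliography}{99}\small
\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 1991.
\bibitem{AFG} A. Asselah, N. Forien and A. Gaudilli\`ere. The critical density for activated random walks is always less than 1. arXiv:2210.04779.
\bibitem{BTW} P. Bak, C. Tang and K. Wiesenfeld. Self-organized criticality: an explanation of $1/f$ noise. \emph{Phys. Rev. Lett.} 59, 1987.
\bibitem{BK} D. Beck-Tiefenbach and R. Kaiser. Stochastic sandpiles with uniform toppling rule on the line. arXiv:2603.16304.
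\bibitem{BHJ} S. Bhupatiraju, J. Hanson and A. A. J\'arai. Inequalities for critical exponents in $d$-dimensional sandpiles. \emph{Electron. J. Probab.} 22, 2017.
\bibitem{BR} A. Bou-Rabee. Sandpile avalanches in two dimensions are finite. arXiv:2610.13940.
\bibitem{CMS} Y. Chan, J.-F. Marckert and T. Selig. A natural stochastic extension of the sandpile model on a graph. arXiv:1209.2038.
\bibitem{CL} L. Chaumont and R. Liu. Coding multitype branching forests: application to the law of the total progeny of branching forest and to enumerations. arXiv:1302.0195.
\bibitem{Dhar} D. Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64, 1990.
\bibitem{HJJM} C. Hoffman, T. Johnson, M. Junge and J. Meisel. Activated random walk exhibits self-organized criticality. arXiv:2605.00207.
\bibitem{Hut} T. Hutchcroft. Universality of high-dimensional spanning forests and sandpiles. \emph{Probab. Theory Related Fields} 176, 2020.
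\bibitem{JR} A. A. J\'arai and F. Redig. Infinite volume limit of the Abelian sandpile model in dimensions $d\ge3$. \emph{Probab. Theory Related Fields} 141, 2008.
\bibitem{JJM} T. Johnson, M. Junge and J. Meisel. Stationary activated random walk: regularity, heavy tails, and remixing. arXiv:2609.31843.
\bibitem{LaL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LL} L. Levine and F. Liang. Exact sampling and fast mixing of activated random walk. \emph{Electron. J. Probab.} 29, 2024.
\bibitem{LS} L. Levine and V. Silvestri. Universality conjectures for activated random walk. \emph{Probab. Surv.} 21, 2024.
\bibitem{LLS} X. Li, R. Liu and D. Shiraishi. Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile. arXiv:2605.19419.
\bibitem{Manna} S. S. Manna. Two-state model of self-organized criticality. \emph{J. Phys. A} 24, 1991.
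\bibitem{Nunzi} F. Nunzi. On the abelianity of the stochastic sandpile model. arXiv:1607.05561.
\bibitem{PKI} V. B. Priezzhev, D. V. Ktitarev and E. V. Ivashkevich. Formation of avalanches and critical exponents in an Abelian sandpile model. \emph{Phys. Rev. Lett.} 76, 1996.
\bibitem{Rolla} L. T. Rolla. Activated random walks on $\Z^d$. \emph{Probab. Surv.} 17, 2020.
\bibitem{Taggi} L. Taggi. Essential enhancements in Abelian networks: continuity and uniform strict monotonicity. arXiv:2003.00932.
\end{thebibliography}

\end{document}
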